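\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{microtype}

\newcounter{abschnitt}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[abschnitt]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\renewcommand{\theequation}{\arabic{abschnitt}.\arabic{equation}}
\newcommand{\heading}[1]{\par\vspace{0.9cm}\stepcounter{abschnitt}\setcounter{equation}{0}%
\centerline{\large\bf \arabic{abschnitt}. #1}\nopagebreak\vspace{0.6cm}\nopagebreak}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}
\newcommand{\pcite}[2]{\textbf{\cite[\textnormal{#1}]{#2}}}
\newcommand{\eop}{\hfill $\blacksquare$\par\vspace{0.3cm}}
\newcommand{\MVal}{\mathbf{MVal}}

\begin{document}

\begin{center}
{\Large\bf Log-Concavity of Monotone Minkowski Valuations\\[0.2cm] and Averages of Mixed Volumes}
\end{center}
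\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{quote}
\footnotesize \noindent {\bf Abstract.} Lutwak showed that all intrinsic volumes of projection bodies are log-concave under Minkowski addition. Parapatits and Schuster conjectured the same for every continuous, translation invariant, rotation equivariant Minkowski valuation of degree $j$. We prove this, with equality conditions, for all monotone Minkowski valuations and for all mean section operators of Goodey and Weil. We also show that the conjecture is false in general: for every $2\leq j\leq n-2$, the known range $i\leq j+1$ of intrinsic volumes is optimal. The main tool is an Aleksandrov--Fenchel inequality for averages of mixed volumes, which applies to rotated copies of arbitrary bodies of revolution.
\end{quote}

\heading{Introduction}

Many operators of geometric tomography turn data on the projections or sections of a convex body into a new convex body. Minkowski valuations provide a common framework for them. Let $\mathcal{K}^n$ be the space of non-empty compact convex sets in $\mathbb{R}^n$, $n\geq3$, with the Hausdorff metric. We write $h(K,\cdot)$ for the support function of $K\in\mathcal{K}^n$ and $V_i(K)$ for its $i$th intrinsic volume. A \emph{Minkowski valuation} is a map $\Phi:\mathcal{K}^n\to\mathcal{K}^n$ with $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever $K\cup L$ is convex. Those which are continuous, translation invariant, $\mathrm{SO}(n)$ equivariant and homogeneous of degree $j$ form a convex cone $\MVal_j$. We call $\Phi$ \emph{non-trivial} if $\Phi K\neq\{0\}$ for some $K$, and \emph{monotone} if $K\subseteq L$ implies $\Phi K\subseteq\Phi L$.

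Two monotone members of $\MVal_j$, $1\leq j\leq n-1$, are given by
\[
h(\Pi_jK,u)=V_j(K|u^\perp)\qquad\mbox{and}\qquad
h(\overline{\mathrm{M}}_jK,u)=\int_{E\ni u}V_j(K|E)\,dE,
\]
where $u\in S^{n-1}$ and the integral is the invariant mean over the $j$-dimensional subspaces containing $u$. The first is the projection body map of order $j$. The second is a multiple of the even part of $\mathrm{M}_{n+1-j}$, where the \emph{mean section operators} $\mathrm{M}_k\in\MVal_{n+1-k}$, $2\leq k\leq n$, of Goodey and Weil \bcite{GW92,GW14} are defined by
\begin{equation} \label{defM}
h(\mathrm{M}_kK,u)=\int_{\mathrm{AGr}_{k,n}}h\big((K\cap F)-s(K\cap F),u\big)\,dF.
\end{equation}
Here $s$ is the Steiner point, $dF$ is the motion invariant measure on the space $\mathrm{AGr}_{k,n}$ of $k$-flats, and empty sections contribute zero.

This article is about the Brunn--Minkowski type inequality
\begin{equation} \label{logconc}
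V_i(\Phi((1-\lambda)K+\lambda L))\geq V_i(\Phi K)^{1-\lambda}V_i(\Phi L)^{\lambda},\qquad 0<\lambda<1,
\end{equation}
for $\Phi\in\MVal_j$, $2\leq j\leq n-1$, and $1\leq i\leq n$. Lutwak \bcite{Lut93} proved it for $\Phi=\Pi_j$ and all $i$. Schuster \bcite{Sch06} extended this to all of $\MVal_{n-1}$ and to the valuations of lower degree derived from that cone. After the case $i=j+1$ had been settled in \bcite{Sch10,ABS11}, Parapatits and Schuster \bcite{PS12} obtained (\ref{logconc}) for every $\Phi\in\MVal_j$ and $i\leq j+1$. They conjectured, in an equivalent additive form, that the restriction on $i$ is unnecessary. Berg, Parapatits, Schuster and Weberndorfer \bcite{BPSW} completed the equality conditions. They also allowed $i>j+1$ for those $\Phi$ which are derived from valuations of degree $i-1$.

Two recent papers go beyond this class. Brauner and Ortega-Moreno \bcite{BO26} proved (\ref{logconc}) for all $i$ when $\Phi=\mathrm{M}_k$ and $2\leq k\leq n-2$, leaving open the means of hyperplane sections, $k=n-1$. Brauner, Ortega-Moreno and Schuster \bcite{BOS26} proved it for all $i$ when $\Phi=\overline{\mathrm{M}}_j$ and $2\leq j\leq n-1$. Our first result contains both theorems as well as Lutwak's.

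\begin{satz} \label{thm1}
Let $1\leq i\leq n$ and $2\leq j\leq n-1$. Suppose that $\Phi\in\MVal_j$ is non-trivial and monotone, or that $\Phi=\mathrm{M}_{n+1-j}$. Then {\rm(\ref{logconc})} holds for all $K,L\in\mathcal{K}^n$ with non-empty interiors, with equality if and only if $K$ and $L$ are translates.
\end{satz}

The monotone valuations form a convex cone, so Theorem \ref{thm1} applies, for instance, to $\Pi_j+\overline{\mathrm{M}}_j$. Even this case is not a formal consequence of the results for the two summands (compare the example in Section 4). The case $\Phi=\mathrm{M}_{n-1}$ completes the answer to Schuster's question on mean section bodies discussed in \bcite{BO26}.

Our second result shows that some hypothesis on $\Phi$ is needed. It disproves the conjecture of Parapatits and Schuster for every triple $(n,i,j)$ for which it was open.

\begin{satz} \label{thm2}
For every $2\leq j\leq n-2$ there is an even $\Phi\in\MVal_j$ with the following property. For each $i$ with $j+2\leq i\leq n$, there are origin-symmetric bodies of revolution $K,L\in\mathcal{K}^n$ with non-empty interiors such that
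\[
V_i\big(\Phi(\tfrac12K+\tfrac12L)\big)^2<V_i(\Phi K)\,V_i(\Phi L).
\]
\end{satz}

Thus (\ref{logconc}) holds throughout $\MVal_j$ precisely when $i\leq j+1$. The construction draws on two earlier ideas. Dorrek \bcite{Dor17} used Firey's estimate for area measures of small caps to produce non-monotone elements of $\MVal_1$. Colesanti, Hug and Saor\'in G\'omez \bcite{CHS17} showed that log-concavity of a linear functional of an area measure forces its monotonicity. One natural class remains undecided. We do not know whether (\ref{logconc}) holds for every $\Phi\in\MVal_j$ that is monotone only up to translations, a condition which covers both cases of Theorem \ref{thm1}.

As in \bcite{Lut93} and its successors, Theorem \ref{thm1} is reduced to the log-concavity of $K\mapsto\int h(\Phi K,u)\,d\mu(u)$ for area measures $\mu$. For $\Phi=\mathrm{M}_k$ we identify this integral with a single mixed volume in $\mathbb{R}^{2n}$. For monotone $\Phi$ we show that $h(\Phi K,u)$ is a mixed volume of $K$ and bodies of revolution with axis $u$. We then need an Aleksandrov--Fenchel inequality for averages of such mixed volumes, and it turns out that only one property of bodies of revolution matters. Call a continuous family $K=(K_u)_{u\in S^{n-1}}$ of convex bodies \emph{coherent} if
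\[
K_u|(u-w)^\perp=K_w|(u-w)^\perp\qquad\mbox{for all distinct }u,w\in S^{n-1}.
\]
Constant families are coherent. So is the family $(A_u)$ obtained by rotating the axis of a fixed body of revolution $A$ into the direction $u$. Indeed, for $v\in S^{n-1}$ the value $h(A_u,v)$ depends only on $u\cdot v$, and $u\cdot v=w\cdot v$ if $v\in(u-w)^\perp$.

\begin{satz} \label{thm3}
Let $\mu$ be a finite non-negative Borel measure on $S^{n-1}$ and let $C^1,\ldots,C^{n-2}$ be coherent families. For coherent families $K$ and $L$, put
\[
\varphi(K,L)=\int_{S^{n-1}}V(K_u,L_u,C^1_u,\ldots,C^{n-2}_u)\,d\mu(u),
\]
where $V$ is the mixed volume. Then
\begin{equation} \label{avAF}
\varphi(K,L)^2\geq\varphi(K,K)\,\varphi(L,L).
\end{equation}
\end{satz}

The case in which $K$ and $L$ are constant, and each $C^r$ is either constant or the family of unit disks $D_u\subseteq u^\perp$, is \pcite{Theorem 2}{BOS26}. It was proved there by finding one hyperplane on which all the quadratic forms being averaged are negative semidefinite. Such a hyperplane need not exist for other bodies of revolution. We use instead that any \emph{two} of the forms agree when one argument is a suitable segment, and we combine the classical inequalities for the individual forms by solving a discrete Poisson equation. Passing in this way from summands to their sum is in the spirit of the Bochner method of Shenfeld and van Handel \bcite{SvH19}.

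Coherence cannot be dropped from Theorem \ref{thm3}. The example which shows this also gives a negative answer to a question in \bcite{BO26}, namely whether every monotone linear functional of an area measure is log-concave.

\heading{Background material}

We collect here the facts on mixed volumes, area measures and valuations that enter the proofs. Statements without a reference can be found in Schneider's book \bcite{Schn14}.

Let $B$ be the Euclidean unit ball and $\kappa_r$ the volume of the $r$-dimensional unit ball. Mixed volumes are symmetric, continuous, translation invariant, monotone and Minkowski multilinear. The number $V(K_1,\ldots,K_n)$ is positive exactly if there are segments in $K_1,\ldots,K_n$ with linearly independent directions. The entry $K[r]$ stands for $r$ copies of $K$. For $x\neq y$ and $H=(x-y)^\perp$, we have
\begin{equation} \label{projform}
nV(K_1,\ldots,K_{n-1},[x,y])=|x-y|\,V^H(K_1|H,\ldots,K_{n-1}|H),
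\end{equation}
where $V^H$ is the mixed volume in $H$. We extend $V$ multilinearly to differences of support functions, which include all of $C^2(S^{n-1})$, and use a body and its support function interchangeably as arguments.

We need the Aleksandrov--Fenchel inequality in the following form. If $\mathbf{C}$ is an $(n-2)$-tuple of convex bodies, $Z\in\mathcal{K}^n$, and $g$ is a difference of support functions, then
\begin{equation} \label{AF}
V(g,Z,\mathbf{C})^2\geq V(g,g,\mathbf{C})\,V(Z,Z,\mathbf{C}).
\end{equation}
For $g\in C^2(S^{n-1})$ and $Z$ of class $C^2_+$, this is the usual inequality for $Z$ and the body with support function $g+t\,h(Z,\cdot)$, $t$ large. The general case follows by approximation. A consequence, valid in every dimension, is the general Brunn--Minkowski theorem: $K\mapsto V(K[j],C_1,\ldots,C_{n-j})^{1/j}$ is concave.

Put $W_{n-i}(K,L)=V(K[i-1],B[n-i],L)$ and $W_{n-i}(K)=W_{n-i}(K,K)$. The latter is a positive multiple of $V_i(K)$. If $2\leq i\leq n$ and $K,L$ have non-empty interiors, then
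\begin{equation} \label{genmink}
W_{n-i}(K,L)^i\geq W_{n-i}(K)^{i-1}W_{n-i}(L),
\end{equation}
with equality only for homothetic bodies, and
\begin{equation} \label{bm}
V_i((1-\lambda)K+\lambda L)\geq V_i(K)^{1-\lambda}V_i(L)^\lambda,\qquad0<\lambda<1,
\end{equation}
with equality only for translates.

The mixed area measure $S(K_1,\ldots,K_{n-1},\cdot)$ is the non-negative measure on $S^{n-1}$ against which $h(L,\cdot)$ integrates to $nV(L,K_1,\ldots,K_{n-1})$ for all $L$. The area measures $S_j(K,\cdot)=S(K[j],B[n-j-1],\cdot)$ have their centroids at the origin. The map $K\mapsto S_j(K,\cdot)$ is a weakly continuous, translation invariant, rotation equivariant valuation of degree $j$, and
\begin{equation} \label{defsi}
W_{n-i}(K,L)=\frac1n\int_{S^{n-1}}h(L,u)\,dS_{i-1}(K,u).
\end{equation}
For $1\leq j\leq n-2$ and Borel sets $\omega\subseteq S^{n-1}$, the local Kubota formula states that
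\begin{equation} \label{kubota}
S_j(K,\omega)=c_{n,j}\int_{\mathrm{Gr}_{j+1,n}}S_j^E(K|E,\omega\cap E)\,dE.
\end{equation}
Here $c_{n,j}>0$, $dE$ is the invariant probability measure on the Grassmannian, and $S_j^E$ is the surface area measure relative to $E$.

For $g\in C^2(S^{n-1})$, let $D^2g(v)$ be the restriction to $v^\perp$ of the Hessian of the $1$-homogeneous extension of $g$. Then $g$ is a support function if and only if $D^2g\geq0$. With the mixed discriminant $\mathsf{D}$, normalized by $\mathsf{D}(I,\ldots,I)=1$, we have
\begin{equation} \label{discr}
V(g_1,\ldots,g_n)=\frac1n\int_{S^{n-1}}g_1\,\mathsf{D}(D^2g_2,\ldots,D^2g_n)\,dv,\qquad g_r\in C^2(S^{n-1}).
\end{equation}
For a function $f$ on $[-1,1]$ and $u\in S^{n-1}$, write $f_u(v)=f(u\cdot v)$. If $f$ is of class $C^2$ near $t=u\cdot v$, then
\begin{equation} \label{zonalhess}
D^2f_u(v)=\big(f(t)-tf'(t)\big)I+f''(t)\,u'\otimes u',
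\end{equation}
where $u'=u|v^\perp$, so that $|u'|^2=1-t^2$. For a measure $\mu$ on $S^{n-1}$ we put $(\mu*f)(u)=\int f_u\,d\mu$.

Fix a pole $\bar e\in S^{n-1}$ with stabilizer $\mathrm{SO}(n-1)$. Functions and valuations invariant under this group are called \emph{zonal}, and invariant convex bodies are called \emph{bodies of revolution}. For such a body $A$ and $u=\vartheta\bar e$, $\vartheta\in\mathrm{SO}(n)$, we set $A_u=\vartheta A$. In particular, $D=B\cap\bar e^\perp$ gives $D_u=B\cap u^\perp$. We use the following theorem of Brauner, Hofst\"atter and Ortega-Moreno.

\begin{theorem}[{\pcite{Theorem A}{BHO24}}] \label{thm:BHO}
Let $1\leq j\leq n-1$ and let $\varphi:\mathcal{K}^n\to\mathbb{R}$ be a continuous, translation invariant, zonal valuation of degree $j$. Then there is a zonal $g\in C(S^{n-1})$ such that
\[
\varphi(K)=\frac1n\int_{S^{n-1}}g(v)\,dS(K[j],D[n-j-1],v),\qquad K\in\mathcal{K}^n.
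\]
\end{theorem}

Finally, let $\varphi:\mathcal{K}^n\to\mathbb{R}$ be any continuous valuation and put $\varphi(\emptyset)=0$. Hadwiger's general integral geometric theorem \pcite{Theorem 5.1.2}{SW08}, applied with a ball as the moving body, gives
\begin{equation} \label{hadwiger}
\int_{\mathbb{R}^n}\varphi(K\cap(y+tB))\,dy=\sum_{k=0}^nt^kV_k(B)\int_{\mathrm{AGr}_{k,n}}\varphi(K\cap F)\,dF,\qquad t\geq0.
\end{equation}
We normalize $dF$ so that the $k$-flats meeting $B$ have measure $\kappa_{n-k}$.

\heading{Auxiliary Results}

We begin by showing that monotone zonal valuations are mixed volumes. For $j=n-1$ this is a special case of a theorem of McMullen \bcite{McM90}.

\begin{prop} \label{prop:monotone}
If the valuation $\varphi$ in Theorem \ref{thm:BHO} is monotone, then there is a body of revolution $A\in\mathcal{K}^n$ such that
\[
\varphi(K)=V(K[j],D[n-j-1],A),\qquad K\in\mathcal{K}^n.
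\]
\end{prop}

\noindent {\it Proof.} Extend the function $g$ of Theorem \ref{thm:BHO} to $\mathbb{R}^n$ by positive homogeneity of degree one, and write $g(y+z\bar e)=G(|y|,z)$ for $y\in\bar e^\perp$ and $z\in\mathbb{R}$. We have to show that $g$ is convex. It suffices to prove that $G$ is convex on $[0,\infty)\times\mathbb{R}$ and non-decreasing in its first variable.

For a concave, piecewise linear function $\rho:[0,1]\to[0,\infty)$, let
\[
K_\rho=\{y+z\bar e:\ y\in\bar e^\perp,\ 0\leq z\leq1,\ |y|\leq\rho(z)\}.
\]
Splitting the boundary into its lateral part, top and bottom, we find
\begin{align*}
\frac1{\kappa_{n-1}}\int_{S^{n-1}}g\,dS_{n-1}(K_\rho,\cdot)
={}&(n-1)\int_0^1\rho^{n-2}G(1,-\rho')\,dz\\
&+\rho(1)^{n-1}G(0,1)+\rho(0)^{n-1}G(0,-1).
\end{align*}
We apply this to $K_{\rho+\tau}=K_\rho+\tau D$ and compare the coefficients of $\tau^{n-j-1}$. Since $(n-1)\binom{n-2}{j-1}=j\binom{n-1}{j}$, the result is
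\begin{equation} \label{profile}
\frac{n}{\kappa_{n-1}}\varphi(K_\rho)=j\int_0^1\rho^{j-1}G(1,-\rho')\,dz+\rho(1)^jG(0,1)+\rho(0)^jG(0,-1).
\end{equation}

Let $s_0<s_1$. Let $\psi$ be a continuous function with slope $-s_0$ on $[0,\frac12]$ and slope $-s_1$ on $[\frac12,1]$, and let $\psi_0\leq\psi$ be the affine function with the same values at $0$ and $1$. For large $R$, monotonicity gives $\varphi(K_{R+\psi_0})\leq\varphi(K_{R+\psi})$. In (\ref{profile}) the last two terms are the same for both bodies. Cancelling them, dividing by $jR^{j-1}$ and letting $R\to\infty$, we obtain
\[
G\big(1,\tfrac{s_0+s_1}2\big)\leq\tfrac12G(1,s_0)+\tfrac12G(1,s_1).
\]
As $G$ is continuous and homogeneous of degree one, it is convex.

Next let $s>0$ and $\rho(z)=(1-z)/s$. The cone $K_\rho$ contains the disk $s^{-1}D$. By (\ref{profile}) and $S_{n-1}(D,\cdot)=\kappa_{n-1}(\delta_{\bar e}+\delta_{-\bar e})$, the inequality $\varphi(s^{-1}D)\leq\varphi(K_\rho)$ reads
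\[
s^{-j}\big(G(0,1)+G(0,-1)\big)\leq s^{-j}\big(G(s,1)+G(0,-1)\big).
\]
Thus $G(s,1)\geq G(0,1)$. The choice $\rho(z)=z/s$ gives $G(s,-1)\geq G(0,-1)$ in the same way. By homogeneity and continuity, each convex function $G(\cdot,z)$ attains its minimum at $0$, and is therefore non-decreasing. \eop

Applying Proposition \ref{prop:monotone} to $\varphi(K)=h(\Phi K,\bar e)$ and using rotation equivariance gives the following representation.

\begin{koro} \label{cor:monotone}
If $1\leq j\leq n-1$ and $\Phi\in\MVal_j$ is monotone, then there is a body of revolution $A\in\mathcal{K}^n$ such that
\[
h(\Phi K,u)=V(K[j],D_u[n-j-1],A_u),\qquad K\in\mathcal{K}^n,\ u\in S^{n-1}.
\]
\end{koro}

For the mean section operators we use the diagonal embedding $\Delta x=(x,x)$ of $\mathbb{R}^n$ into $\mathbb{R}^{2n}$. The same device underlies Alesker's product of valuations \bcite{Ale04}.

\begin{prop} \label{prop:lift}
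Let $2\leq k\leq n$ and $j=n+1-k$. There is a constant $c>0$, depending only on $n$ and $k$, such that for all $K,R\in\mathcal{K}^n$,
\[
V(\mathrm{M}_kK,R[n-1])=c\,V^{\mathbb{R}^{2n}}\big(\Delta K[j],(R\times\{0\})[n-1],(\{0\}\times B)[k]\big).
\]
\end{prop}

\noindent {\it Proof.} Let $r,t\geq0$. The section of $\Delta K+(rR\times tB)$ with second coordinate $y$ is $(K\cap(y+tB))+rR$. By Fubini's theorem and (\ref{hadwiger}), applied to the valuation $V_n(\,\cdot+rR)$,
\[
V_{2n}\big(\Delta K+(rR\times tB)\big)=\sum_{m=0}^nt^mV_m(B)\int_{\mathrm{AGr}_{m,n}}V_n((K\cap F)+rR)\,dF.
\]
On the left, the coefficient of $r^{n-1}t^k$ is a multinomial coefficient times the mixed volume in the statement. On the right, it is
\[
nV_k(B)\int_{\mathrm{AGr}_{k,n}}V(K\cap F,R[n-1])\,dF=nV_k(B)\,V(\mathrm{M}_kK,R[n-1]),
\]
by (\ref{defM}), (\ref{defsi}) and the translation invariance of mixed volumes. \eop

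The last lemma is a version of Firey's estimate \bcite{Fir70} with the total mass on the right-hand side. It also follows from the sharper bound in \bcite{BHO25}. We include the short proof.

\begin{lem} \label{lem:cap}
Let $1\leq j\leq n-2$. There is $C>0$, depending only on $n$ and $j$, such that for all $K\in\mathcal{K}^n$, $u\in S^{n-1}$ and $0<\delta<1$,
\[
S_j\big(K,\{v:1-(u\cdot v)^2\leq\delta^2\}\big)\leq C\,\delta^{n-j-1}S_j(K,S^{n-1}).
\]
\end{lem}

\noindent {\it Proof.} We use (\ref{kubota}). The total mass of $S_j^E(K|E,\cdot)$ is $2V_j(K|E)\leq2V_j(K)$, and $V_j(K)$ is a constant multiple of $S_j(K,S^{n-1})$. A subspace $E$ meets the set in question only if the projection of $u$ onto $E^\perp$ has length at most $\delta$. Since $\dim E^\perp=n-j-1$, these subspaces have measure $O(\delta^{n-j-1})$. \eop

\heading{Proof of Theorem 3}

The proof shows that the quadratic form associated with $\varphi$ is negative semidefinite on the kernel of a linear functional. Unlike in \bcite{BOS26}, this functional depends on $\mu$.

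\vspace{0.4cm}

\noindent {\it Proof of Theorem \ref{thm3}.} The families $(C^r_u+\varepsilon B)$ are coherent, and all integrands are continuous in $u$. By approximation, we may therefore assume that every $C^r_u$ has non-empty interior and that
\[
\mu=\sum_{k=1}^N\mu_k\delta_{u_k}
\]
with $N\geq3$, distinct points $u_k$, and weights $\mu_k>0$. On differences of support functions, define the symmetric bilinear forms
\[
Q_k(f,g)=V(f,g,C^1_{u_k},\ldots,C^{n-2}_{u_k}),
\]
and let $z_{kl}=z_{lk}$ be the support function of the segment $[u_k,u_l]$. For every coherent family $P$,
\begin{equation} \label{mirror}
Q_k(P_{u_k},z_{kl})=Q_l(P_{u_l},z_{kl}).
\end{equation}
Indeed, for $k\neq l$ both sides are given by (\ref{projform}) in terms of the same projections onto $(u_k-u_l)^\perp$. For $k=l$ there is nothing to prove.

Put
\[
c_{klm}=Q_k(z_{kl},z_{km}),\qquad a_{kl}=\sum_m\mu_mc_{klm}.
\]
Clearly $c_{klm}=c_{kml}\geq0$. For fixed $m$, the family $P_u=[u,u_m]$ is coherent, and (\ref{mirror}) gives $c_{klm}=c_{lkm}$. Hence $c_{klm}$ is symmetric in all three indices. Three distinct points of a sphere are not collinear, so $c_{klm}>0$ for distinct $k,l,m$. As $N\geq3$, it follows that $a_{kl}=a_{lk}>0$ for $k\neq l$.

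Now let $K,L$ be coherent families and $s,t\in\mathbb{R}$. Put
\[
f_k=s\,h(K_{u_k},\cdot)+t\,h(L_{u_k},\cdot),\qquad b_{kl}=Q_k(f_k,z_{kl}).
\]
By (\ref{mirror}), $b_{kl}=b_{lk}$. We claim that
\begin{equation} \label{claim}
\sum_{k,l}\mu_k\mu_lb_{kl}=0\qquad\mbox{implies}\qquad\sum_k\mu_kQ_k(f_k,f_k)\leq0.
\end{equation}

To prove this, consider the linear system
\begin{equation} \label{poisson}
\sum_l\mu_k\mu_la_{kl}(x_k-x_l)=\sum_l\mu_k\mu_lb_{kl},\qquad1\leq k\leq N.
\end{equation}
Its matrix is the Laplacian of a complete graph with positive edge weights. It is symmetric and its kernel consists of the constant vectors, so its range consists of all vectors with coordinate sum zero. Under the hypothesis of (\ref{claim}), the system thus has a solution $x\in\mathbb{R}^N$. Define
\[
z_k=\sum_l\mu_lz_{kl},\qquad g_k=f_k+\sum_l\mu_l(x_l-x_k)z_{kl}.
\]
Then $z_k$ is the support function of a zonotope and $Q_k(z_{kl},z_k)=a_{kl}$. Consequently $Q_k(z_k,z_k)=\sum_l\mu_la_{kl}>0$, and (\ref{poisson}) says exactly that $Q_k(g_k,z_k)=0$. By (\ref{AF}), $Q_k(g_k,g_k)\leq0$ for every $k$. Summing these inequalities gives
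\begin{align*}
0\geq\sum_k\mu_kQ_k(g_k,g_k)={}&\sum_k\mu_kQ_k(f_k,f_k)+2\sum_{k,l}\mu_k\mu_lb_{kl}(x_l-x_k)\\
&+\sum_{k,l,m}\mu_k\mu_l\mu_mc_{klm}(x_l-x_k)(x_m-x_k).
\end{align*}
The double sum vanishes because $b_{kl}$ is symmetric. Averaging over the cyclic permutations of $k,l,m$ shows that the triple sum equals
\[
\frac16\sum_{k,l,m}\mu_k\mu_l\mu_mc_{klm}\big((x_k-x_l)^2+(x_l-x_m)^2+(x_m-x_k)^2\big)\geq0.
\]
This proves (\ref{claim}).

The hypothesis of (\ref{claim}) is one homogeneous linear condition on $(s,t)$, so it holds for some $(s,t)\neq(0,0)$. Therefore the binary form
\[
\sum_k\mu_kQ_k(f_k,f_k)=s^2\varphi(K,K)+2st\,\varphi(K,L)+t^2\varphi(L,L)
\]
is not positive definite. Since $\varphi(K,K)$ and $\varphi(L,L)$ are non-negative, (\ref{avAF}) follows. \eop

\noindent {\bf Example.} It is not enough in Theorem \ref{thm3} that each varying reference body is a body of revolution about $u$. Let $2\leq j\leq n-2$, let $e_1,\ldots,e_n$ be the standard basis, and consider the monotone valuation
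\[
\psi(K)=\alpha V(K[j],D_{e_1}[n-j])+\beta V(K[j],B[n-j-1],[0,e_2]).
\]
By (\ref{projform}), we can choose $\alpha,\beta>0$ such that for every box $K=\sum_rx_r[0,e_r]$,
\[
\psi(K)=\sum_{|S|=j,\ 1\in S}\ \prod_{r\in S}x_r+\sum_{|S|=j,\ 2\notin S}\ \prod_{r\in S}x_r.
\]
For $0\leq y\leq1$, take $(x_1,x_2,x_3,x_4)=(1,4-4y,y,y)$, with $x_r=T$ for $5\leq r\leq j+2$ and $x_r=0$ for $r>j+2$. Then $T^{2-j}\psi(K)\to4+y^2$ as $T\to\infty$. This limit is not log-concave in $y$, so $\psi$ is not log-concave. Hence the analogue of (\ref{avAF}) fails, because it would imply log-concavity by the argument in Section 5.

The two summands of $\psi$ are multiples of $h(\overline{\mathrm{M}}_jK,e_1)$ and $h(\Pi_jK,e_2)$; see \pcite{Corollary 3.3}{BOS26}. Replace these point evaluations by integrals against smooth probability densities concentrated near $e_1$ and $e_2$. The new valuation is still monotone and still not log-concave. Since every $\Phi\in\MVal_j$ satisfies $h(\Phi K,\cdot)=S_j(K,\cdot)*f$ with an integrable kernel $f$ (see \bcite{Dor17}), it has the form $K\mapsto\int\zeta\,dS_j(K,\cdot)$ with $\zeta\in C^\infty(S^{n-1})$. By \bcite{CHS17}, its monotonicity means that any $n-j$ eigenvalues of $D^2\zeta$ have a non-negative sum. This condition, called spectral positivity in \bcite{BO26}, is therefore not sufficient for log-concavity.

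\heading{Proof of Theorem 1}

Throughout this section, $\Phi$, $K$ and $L$ are as in Theorem \ref{thm1}, and $K_\lambda=(1-\lambda)K+\lambda L$. The new ingredients enter through the following lemma. The deduction of the theorem from it follows \bcite{Lut93} and \pcite{Section 5}{BOS26}.

\begin{lem} \label{lem:mixedlog}
The operator $\Phi$ maps bodies with non-empty interior to bodies with non-empty interior. If $2\leq i\leq n$ and $P\in\mathcal{K}^n$ has non-empty interior, then
\begin{equation} \label{mixedlog}
W_{n-i}(P,\Phi K_\lambda)\geq W_{n-i}(P,\Phi K)^{1-\lambda}W_{n-i}(P,\Phi L)^\lambda.
\end{equation}
\end{lem}

\noindent {\it Proof.} Suppose first that $\Phi$ is monotone. By rotation equivariance, $\Phi B=\gamma B$ for some $\gamma\geq0$. If $\gamma=0$, monotonicity and homogeneity would make $\Phi$ trivial. So $\gamma>0$, and the first assertion follows by monotonicity. With the body $A$ of Corollary \ref{cor:monotone}, put
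\[
a_r=\frac1n\int_{S^{n-1}}V(K[j-r],L[r],D_u[n-j-1],A_u)\,dS_{i-1}(P,u),\qquad0\leq r\leq j.
\]
These numbers are positive, because $K$ and $L$ contain balls and $V(B[j],D_u[n-j-1],A_u)=\gamma$. The families $(D_u)$ and $(A_u)$ are coherent. Thus Theorem \ref{thm3} gives $a_r^2\geq a_{r-1}a_{r+1}$ for $0<r<j$, and hence $a_r\geq a_0^{1-r/j}a_j^{r/j}$. By (\ref{defsi}) and Corollary \ref{cor:monotone},
\begin{align*}
W_{n-i}(P,\Phi K_\lambda)&=\sum_{r=0}^j\binom jr(1-\lambda)^{j-r}\lambda^ra_r\\
&\geq\big((1-\lambda)a_0^{1/j}+\lambda a_j^{1/j}\big)^j\geq a_0^{1-\lambda}a_j^\lambda,
\end{align*}
which is (\ref{mixedlog}).

Now let $\Phi=\mathrm{M}_k$ with $k=n+1-j$. The width of $\mathrm{M}_kK$ in a given direction is the integral of the widths of the sections $K\cap F$ in that direction. It is positive when $K$ has interior points, which proves the first assertion. The measure $S_{i-1}(P,\cdot)$ has its centroid at the origin. It is not concentrated on a great subsphere, since $W_{n-i}(P,[-u,u])>0$ for all $u\in S^{n-1}$. By Minkowski's existence theorem, it equals $S_{n-1}(R,\cdot)$ for some $R\in\mathcal{K}^n$, so that
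\[
W_{n-i}(P,\mathrm{M}_k\,\cdot\,)=V(\mathrm{M}_k\,\cdot\,,R[n-1]).
\]
As $\Delta$ is linear, (\ref{mixedlog}) follows from Proposition \ref{prop:lift} and the general Brunn--Minkowski theorem in $\mathbb{R}^{2n}$. \eop

\noindent {\it Proof of Theorem \ref{thm1}.} The map $V_1\circ\Phi$ is a continuous, rigid motion invariant valuation of degree $j$. By Hadwiger's characterization theorem and Lemma \ref{lem:mixedlog},
\begin{equation} \label{meanwidth}
V_1\circ\Phi=c\,V_j\qquad\mbox{for some }c>0.
\end{equation}
Together with (\ref{bm}), this settles the case $i=1$.

Let $i\geq2$ and take $P=\Phi K_\lambda$ in (\ref{mixedlog}). Applying (\ref{genmink}) to both factors on the right, we get
\[
W_{n-i}(P)^i\geq W_{n-i}(P)^{i-1}W_{n-i}(\Phi K)^{1-\lambda}W_{n-i}(\Phi L)^\lambda,
\]
and (\ref{logconc}) follows since $W_{n-i}(P)>0$.

If equality holds in (\ref{logconc}), then it holds in both applications of (\ref{genmink}). So $\Phi K$ and $\Phi L$ are translates of $aP$ and $bP$ for some $a,b>0$, and the assumed equality forces $a^{1-\lambda}b^\lambda=1$. Then $V_1(P)=V_1(\Phi K)^{1-\lambda}V_1(\Phi L)^\lambda$. By (\ref{meanwidth}), this is equality in (\ref{bm}) for $V_j$, so $K$ and $L$ are translates. The converse is clear from translation invariance. \eop

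\heading{Proof of Theorem 2}

Let $2\leq j\leq n-2$. We say that $f\in C[-1,1]$ \emph{generates} $\Phi$ if $h(\Phi K,\cdot)=S_j(K,\cdot)*f$ for all $K\in\mathcal{K}^n$. If $f$ is even and all the functions $S_j(K,\cdot)*f$ are support functions, then $f$ generates an even element of $\MVal_j$.

The counterexamples will be small perturbations of the body
\[
Z=B+[-\bar e,\bar e].
\]
A mixed area measure vanishes if a segment occurs in it twice. Hence, for every $K\in\mathcal{K}^n$,
\begin{equation} \label{sausage}
S_j(K+[-\bar e,\bar e],\cdot)=S_j(K,\cdot)+jS(K[j-1],B[n-j-1],[-\bar e,\bar e],\cdot).
\end{equation}
By (\ref{projform}), the last measure is concentrated on $\bar e^\perp$ and depends only on $K|\bar e^\perp$. We first give a criterion for the failure of (\ref{logconc}).

\begin{lem} \label{lem:criterion}
Let $f\in C^\infty[-1,1]$ be even and generate $\Phi\in\MVal_j$, and suppose that $M=\Phi Z$ has non-empty interior. Let $2\leq i\leq n$ and define $F$ by
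\[
F(\bar e\cdot v)=(S_{i-1}(M,\cdot)*f)(v),\qquad v\in S^{n-1}.
\]
If $F(t_0)<t_0F(1)$ for some $t_0\in(0,1)$, then there are origin-symmetric bodies of revolution $K,L$ with non-empty interiors such that
\[
V_i\big(\Phi(\tfrac12K+\tfrac12L)\big)^2<V_i(\Phi K)\,V_i(\Phi L).
\]
\end{lem}

\noindent {\it Proof.} The function $F$ is even, continuous on $[-1,1]$, and smooth on $(-1,1)$. By assumption, $F(t)/t$ has a positive derivative somewhere in $(t_0,1)$. Hence $F(t)-tF'(t)<0$ on an open interval $J\subseteq(0,1)$. Choose an even, smooth function $\chi\not\equiv0$ with compact support in $J\cup(-J)$, and for $k\in\mathbb{N}$ let
\[
\phi(v)=k^{-1}\chi(t)\cos(kt),\qquad t=\bar e\cdot v.
\]
For fixed $k$ and small $|\tau|$, the function $1+\tau\phi$ is the support function of an origin-symmetric body of revolution $B_\tau$ with non-empty interior, and $B_\tau|\bar e^\perp=D$. Put $Z_\tau=B_\tau+[-\bar e,\bar e]$. By (\ref{sausage}), $S_j(Z_\tau,\cdot)-S_j(B_\tau,\cdot)$ does not depend on $\tau$. Therefore
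\[
h(\Phi Z_\tau,\cdot)=h(M,\cdot)+\sum_{r=1}^j\binom jr\tau^r\psi_r,\qquad\psi_r(u)=nV(f_u,\phi[r],B[n-r-1]),
\]
and all these functions are smooth. The polynomial $w(\tau)=W_{n-i}(\Phi Z_\tau)$ satisfies $w(0)=W_{n-i}(M)>0$ and
\begin{align*}
w'(0)={}&ij\,V(\psi_1,M[i-1],B[n-i]),\\
w''(0)={}&ij(j-1)\,V(\psi_2,M[i-1],B[n-i])\\
&+i(i-1)j^2\,V(\psi_1,\psi_1,M[i-2],B[n-i]).
\end{align*}

We now let $k\to\infty$. By (\ref{discr}),
\[
\psi_1(u)=\int_{S^{n-1}}\phi(v)\,\mathsf{D}(D^2f_u(v),I[n-2])\,dv.
\]
The kernel is smooth in $(u,v)$ and $\phi\to0$ uniformly, so $\psi_1\to0$ in $C^2(S^{n-1})$. Thus both mixed volumes containing $\psi_1$ tend to zero. For the remaining one, (\ref{defsi}), Fubini's theorem and (\ref{discr}) give
\begin{align*}
V(\psi_2,M[i-1],B[n-i])&=V(F_{\bar e},\phi,\phi,B[n-3])\\
&=\frac1n\int_{S^{n-1}}\phi\,\mathsf{D}(D^2\phi,D^2F_{\bar e},I[n-3])\,dv.
\end{align*}
Let $e'=\bar e|v^\perp$. By (\ref{zonalhess}), $D^2\phi=-k\chi(t)\cos(kt)\,e'\otimes e'+O(1)$ uniformly in $v$, and
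\[
\mathsf{D}(e'\otimes e',D^2F_{\bar e},I[n-3])=\frac{1-t^2}{n-1}\big(F(t)-tF'(t)\big).
\]
By the Riemann--Lebesgue lemma, $V(\psi_2,M[i-1],B[n-i])$ converges to
\[
-\frac1{2n(n-1)}\int_{S^{n-1}}\chi(t)^2(1-t^2)\big(F(t)-tF'(t)\big)\,dv>0.
\]
Since $j\geq2$, we can fix $k$ such that $w(0)w''(0)>w'(0)^2$. Then $w(0)^2<w(\tau)w(-\tau)$ for small $\tau>0$, and we may take $K=Z_\tau$ and $L=Z_{-\tau}$. \eop

We will add to the kernel $|t|$ of the projection body map a narrow bump at $t=\pm1$. Lemma \ref{lem:cap} keeps the bump harmless for area measures of order $j$. However, $\Phi Z$ will have a disk as a summand, and its area measures of order greater than $j$ are concentrated enough to detect the bump.

\vspace{0.4cm}

\noindent {\it Proof of Theorem \ref{thm2}.} Put $p=n-j-1\geq1$. Fix a smooth function $\beta:\mathbb{R}\to[0,1]$ which equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Below, $c$ and $C$ denote positive constants which depend only on $n$, $j$ and $\beta$ and may change from line to line.

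For $0<\delta<\frac12$, let
\[
b_\delta(t)=\delta^{2-p}\beta\Big(\frac{1-t^2}{\delta^2}\Big),\qquad-1\leq t\leq1.
\]
The functions $|b_\delta|$, $|b_\delta'|$ and $(1-t^2)|b_\delta''|$ are at most $C\delta^{-p}$ and vanish where $1-t^2>\delta^2$. By (\ref{zonalhess}) and Lemma \ref{lem:cap}, the operator norm of $D^2(S_j(K,\cdot)*b_\delta)$ is therefore at most $C\,S_j(K,S^{n-1})$ at every point. So there is $\varepsilon>0$, independent of $\delta$ and $K$, such that
\begin{equation} \label{pinch}
\tfrac12S_j(K,S^{n-1})\,I\leq D^2\big(S_j(K,\cdot)*(1+\varepsilon b_\delta)\big)\leq\tfrac32S_j(K,S^{n-1})\,I.
\end{equation}
For $\eta\geq0$, define
\[
f_{\delta,\eta}(t)=\sqrt{t^2+\eta^2}+1+\varepsilon b_\delta(t).
\]
The function $u\mapsto\sqrt{(u\cdot v)^2+\eta^2|u|^2}$ is convex for every $v$. Together with (\ref{pinch}), this shows that $f_{\delta,\eta}$ generates an even valuation $\Phi_{\delta,\eta}\in\MVal_j$, and that $\Phi_{\delta,\eta}Z$ has non-empty interior.

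Next we estimate the area measures of $M=\Phi_{\delta,0}Z$. Let $j+2\leq i\leq n$ and $\mu=S_{i-1}(M,\cdot)$. By (\ref{sausage}), $S_j(Z,\cdot)$ is spherical Lebesgue measure plus a non-zero uniform measure on $S^{n-1}\cap\bar e^\perp$. Its convolution with the kernel $|t|$ is thus the support function of $c_1B+c_2D$, where $c_1,c_2>0$ depend only on $n$ and $j$. In view of (\ref{pinch}), $c(B+D)$ is a summand of $M$, and $M$ is a summand of $C(B+D)$. By the multilinearity and non-negativity of mixed area measures,
\[
c\sum_{r=0}^{i-1}S_r(D,\cdot)\leq\mu\leq C\sum_{r=0}^{i-1}S_r(D,\cdot).
\]
Write $t=\bar e\cdot u$. Away from $\pm\bar e$, the eigenvalues of $D^2h(D,\cdot)$ are $0$ and, with multiplicity $n-2$, $(1-t^2)^{-1/2}$. So $S_r(D,\cdot)$ has density $\frac{n-1-r}{n-1}(1-t^2)^{-r/2}$ there. Moreover, $S_{n-1}(D,\cdot)$ has atoms of mass $\kappa_{n-1}$ at $\pm\bar e$. It follows that
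\begin{itemize}
\item[(a)] $\mu(S^{n-1})\leq C$, and away from $\pm\bar e$ the measure $\mu$ has a density bounded by $C(1-t^2)^{-(i-1)/2}$;
\item[(b)] $\mu(\{u:1-t^2\leq\delta^2/2\})\geq c\,\delta^{n-i}$.
\end{itemize}

Let $\delta$ be small, $\theta=\delta^{2/3}$, and $v=\cos\theta\,\bar e+\sin\theta\,e$ with a unit vector $e\perp\bar e$. For $g\in C[-1,1]$, put
\[
\Lambda(g)=(\mu*g)(v)-\cos\theta\,(\mu*g)(\bar e).
\]
We estimate $\Lambda$ on the three summands of $f_{\delta,0}$. By (a), $\Lambda(1)\leq C\theta^2$. The measure $\mu$ is invariant under the reflection in $e^\perp$, and $|x+y|+|x-y|=2\max\{|x|,|y|\}$ for real $x,y$. Using (a) again, we obtain
\begin{align*}
\Lambda(|\cdot|)&=\int_{S^{n-1}}\max\big\{0,\ \sin\theta\,|e\cdot u|-\cos\theta\,|\bar e\cdot u|\big\}\,d\mu(u)\\
&\leq\sin\theta\ \mu(\{u:|\bar e\cdot u|\leq\tan\theta\})\leq C\theta^2.
\end{align*}
For the bump, (b) gives
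\[
(\mu*b_\delta)(\bar e)\geq c\,\delta^{2-p+n-i}=c\,\delta^{j+3-i}.
\]
On the other hand, $u\mapsto b_\delta(u\cdot v)$ is supported in two caps of radius $\arcsin\delta$, which have distance at least $\theta/2$ from $\pm\bar e$. So (a) gives
\[
(\mu*b_\delta)(v)\leq C\delta^{2-p}\delta^{n-1}\theta^{1-i}=C\delta^{j+3-i}\delta^{(i-1)/3}.
\]
Altogether,
\[
\Lambda(f_{\delta,0})\leq C\delta^{4/3}-\varepsilon\,\delta^{j+3-i}\big(c\cos\theta-C\delta^{(i-1)/3}\big).
\]
Since $i\geq j+2$, we have $\delta^{j+3-i}\geq\delta$. Hence we can fix $\delta$ so small that $\Lambda(f_{\delta,0})<0$ for all $i\in\{j+2,\ldots,n\}$.

Finally, let $\eta\to0$. Then $f_{\delta,\eta}\to f_{\delta,0}$ uniformly, so $\Phi_{\delta,\eta}Z\to M$, and the area measures converge weakly. For a sufficiently small $\eta>0$, the smooth kernel $f_{\delta,\eta}$ therefore satisfies the hypothesis of Lemma \ref{lem:criterion} with $t_0=\cos\theta$, for all these $i$. Thus $\Phi=\Phi_{\delta,\eta}$ has the required properties. \eop

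\end{document}
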